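\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\newtheorem{prop}[Th]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Mean First Arrival Time at Many Windows]{On the Mean First Arrival Time at Many Small Windows: Random and Optimal Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the mean first arrival time of Brownian particles at $N$ absorbing windows of radius $\eps$ on the boundary of a compact Riemannian 3-manifold, allowing $N$ to grow as long as the covered fraction $\phi$ of the boundary stays small. For random windows, overlapping or not, we obtain an effective Robin condition with an error estimate uniform in $N$ and $\eps$. It shows that the first correction to the Berg--Purcell law is $8\pi^{-2}\phi\log(1/\phi)$, and not $\phi$ as in Zwanzig's formula. For optimal windows we find the limiting density in every geometry. Using the universal optimality of the triangular lattice, we also find the sharp correction, of order $\sqrt\phi$, and prove that optimal arrangements are locally hexagonal.
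\end{abstract}

\maketitle

\section{Introduction}

Consider a compact connected orientable Riemannian manifold $(M,g)$ of dimension three whose boundary $\Sigma$ is smooth and non-empty. Let $X_t$ be the Brownian motion generated by $\Delta_g$ and reflected at $\Sigma$. Write $\Gamma_x\subset\Sigma$ for the closed geodesic disk of radius $\eps$ about $x\in\Sigma$. Given centres $x_1,\dots,x_N$, let $\tau_\Gamma$ be the time at which $X_t$ first reaches $\Gamma=\bigcup_j\Gamma_{x_j}$. We study
$$u_\Gamma(x):=\E[\tau_\Gamma\mid X_0=x],\qquad T(\Gamma):=|M|^{-1}\int_M u_\Gamma\,{\rm dvol}_g .$$

Much is known when $N$ is fixed and $\eps\to0$. For one window, Singer, Schuss and Holcman \cite{SSH} found
$$T(\Gamma_x)=\frac{|M|}{4\eps}\Big[1+\frac{\eps}{\pi}H(x)\log\frac1\eps+O(\eps)\Big],$$
where $H$ is the mean curvature, equal to $1$ for the unit ball. Nursultanov, Tzou and Tzou \cite{NTT} proved this on Riemannian manifolds and computed the next term. Several windows on a ball are treated in \cite{CWS,CF}. For several windows in general domains, see \cite{CLNSV} for rigorous first order results and \cite{LBGHW} for a three-term matched expansion.

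A cell membrane, however, carries thousands of windows. They compete for the same particles, and expansions at fixed $N$ no longer apply once $N\eps$ is of order one. For the diffusive flux $J$ into $N$ windows spread over the unit sphere, Berg and Purcell \cite{BP} proposed the law
\begin{equation}\label{BP}
\frac{4\pi}{J}\approx 1+\frac{\pi}{N\eps}.
\end{equation}
At leading order the windows act as a Robin condition, a fact which belongs to classical homogenization theory \cite{MK}. Two questions go beyond it.

The first is how \eqref{BP} should be corrected in terms of the covered fraction $\phi=N\eps^2/4$ when the windows are random. Zwanzig \cite{Z} multiplied the last term by $1-\phi$ on the basis of an effective medium argument, and a further factor was fitted to simulations in \cite{BMMZS}; see the review \cite{GS}.

The second is which arrangement is fastest. Cheviakov, Ward and Straube \cite{CWS} reduced this, for the ball, to a discrete energy which they minimized numerically. Corrections of order $\sqrt\phi$ were derived formally for evenly spread windows on the sphere in \cite{LBW} and for planar lattices in \cite{BLS}. A related question for traps in heterogeneous media is studied in \cite{GK}.

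We are not aware of a proof of either correction for random or optimal windows, even on the sphere. In this paper we answer both questions at small coverage, in every geometry.

Let $d$ be the smaller of $1$ and the geodesic distance on $\Sigma$, let $dx$ be the area measure, and let $\Lambda$ be the Dirichlet-to-Neumann map. Fix a smooth probability density $p>0$ on $\Sigma$ and put $P(dx)=p(x)dx$. Let $G(x,y)$ be the boundary Neumann Green's function, normalized by $\Lambda G(\cdot,y)=\delta_y-p$ and $\int G(x,y)P(dx)=0$. It differs by a smooth function from the kernel in \cite[Proposition 1.1]{NTT}, and that result gives
\begin{equation}\label{Gexp}
G(x,y)=\frac1{2\pi d(x,y)}+\frac{H(x)}{4\pi}\log\frac1{d(x,y)}+O(1).
\end{equation}
Our first step is a version of \eqref{Gexp} which is uniform in a Robin parameter.

\begin{prop}\label{prop G}
For $\lambda>0$ let $G_\lambda(x,y)$ be the kernel of $(\Lambda+\lambda p)^{-1}$. Uniformly in $\lambda>0$ and $x\ne y$,
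$$G_\lambda(x,y)=\frac1\lambda+G(x,y)-\frac{\lambda p(x)}{2\pi}\log_+\frac1{(1+\lambda)d(x,y)}+O(\lambda).$$
\end{prop}

We consider two random models. In the \emph{independent} model the centres have law $P^{\otimes N}$. In the \emph{hard disk} model this law is conditioned on the windows being disjoint. The average over the centres is denoted by $\bE$. The small parameter is
$$\delta:=\eps+N\eps^2 .$$

\begin{Th}\label{thm random}
There are $\delta_0,C>0$, depending only on $(M,g)$ and $p$, such that the following holds in both models whenever $N\ge3$ and $\delta\le\delta_0$. Set
\begin{equation}\label{kappa}
\kappa:=4N\eps p\,\Big[1+\frac{8N\eps^2p-\eps H}{\pi}\,\log\frac1\delta\Big],
\end{equation}
and let $u_\kappa$ solve $\Delta_gu_\kappa=-1$ in $M$, $\partial_\nu u_\kappa+\kappa u_\kappa=0$ on $\Sigma$, where $\nu$ is the outward normal.

i) One has $\ \sup_M|\bE u_\Gamma-u_\kappa|\le C(N^{-1}+\eps)$.

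ii) The variance of $T(\Gamma)$ is at most $CN^{-1}(N\eps)^{-2}$.
\end{Th}

Let $u_\Sigma$ be the mean arrival time at the whole boundary. The delay $u_\kappa-u_\Sigma$ has size $(N\eps)^{-1}$. Relative to it, the error in i) is $O(\delta)$ and the fluctuations in ii) are $O(N^{-1/2})$. For bounded $N$, \eqref{kappa} gives the curvature correction of \cite{SSH,NTT}. For $N\eps\gg1$ a collective logarithmic term takes over. The theorem includes the limit $N\to\infty$ at fixed small coverage, where by ii) it describes a typical arrangement.

We turn to optimal arrangements. Let $T_{\min}$ be the infimum of $T(\Gamma)$ over all choices of $N$ centres, and let
$$\rho:=-|M|^{-1}\partial_\nu u_\Sigma .$$
This is a smooth probability density on $\Sigma$, positive by Hopf's lemma. It is the law of the point at which a uniformly distributed particle first meets the boundary. We identify densities with measures, and write $G[\mu,\mu']=\iint G\,d\mu\,d\mu'$ and $\|\mu\|^2=G[\mu,\mu]$. Let $\mathbb A\subset\R^2$ be the triangular lattice of covolume one. Define $c_\triangle=0.6240\ldots$ by requiring that the analytic continuation of $\sum_{v\in\mathbb A\setminus0}|v|^{-z}$ equal $-2\pi c_\triangle$ at $z=1$.

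\begin{Th}\label{thm optimal}
Let $N\to\infty$ and $N\eps^2\to0$, and let $\Gamma$ satisfy $T(\Gamma)\le T_{\min}+o(N^{-1/2})$.

i) If $\log(1/\eps)/(4\pi N)\to\beta\in[0,\infty)$, then $N^{-1}\sum_j\delta_{x_j}$ converges weakly to the unique probability measure minimizing
$$I_\beta(\omega):=\|\omega-\rho\|^2+\beta\int_\Sigma H\,d\omega .$$
In particular the limit is $\rho$ when $\log(1/\eps)=o(N)$.

ii) If $\log(1/\eps)=o(\sqrt N)$, then
$$T_{\min}=T(\Sigma)+|M|\Big[\frac1{4N\eps}-\frac{c_\triangle}{\sqrt N}\int_\Sigma\rho^{3/2}dx+o(N^{-1/2})\Big].$$
The same value is attained with disjoint windows.

iii) Under the assumption of ii), for all but $o(N)$ indices $i$ the six centres nearest to $x_i$ lie, in normal coordinates at $x_i$, within $o(N^{-1/2})$ of the vertices of a regular hexagon with centre $x_i$ and side $\big(2/(\sqrt3N\rho(x_i))\big)^{1/2}$.
\end{Th}

Thus curvature, which selects the best position of a single window, affects the optimal density only when $\eps$ is exponentially small in $N$. Parts ii) and iii) use the universal optimality theorem of the recent preprint \cite{OAI}, stated below as Theorem \ref{UO}. Part i) and Theorem \ref{thm random} do not use it.

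Both theorems carry over to the setting of Berg and Purcell. Let $\Sigma$ bound a smooth compact body in $\R^3$ with connected exterior. Let $J(\Gamma)$ be the total flux of the exterior harmonic function which tends to $1$ at infinity, vanishes on $\Gamma$, and has zero normal derivative on $\Sigma\setminus\Gamma$. Let $J_\kappa$ be the flux for the Robin coefficient \eqref{kappa}. Here $H$ refers to the exterior, so that $H=-1$ on the unit sphere, $\rho$ is the electrostatic equilibrium density, and $\Lambda$ is the operator of Appendix B.

\begin{cor}\label{cor cell}
In the setting of Theorem \ref{thm random}, $1/J(\Gamma)$ has mean $1/J_\kappa+O(N^{-1}+\eps)$ and variance $O(N^{-1}(N\eps)^{-2})$. Theorem \ref{thm optimal} holds with $1/J$ in place of $T/|M|$. On the unit sphere, uniformly distributed random windows therefore satisfy
$$\bE\,\frac{4\pi}{J}=1+\frac\pi{N\eps}\Big[1-\Big(\frac{8\phi}{\pi^2}+\frac\eps\pi\Big)\log\frac1{\phi+\eps}+O(\phi+\eps)\Big],$$
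and optimal windows satisfy, in the regime of Theorem \ref{thm optimal} ii),
$$\frac{4\pi}{J}=1+\frac\pi{N\eps}\Big[1-\Big(\frac{4c_\triangle}{\sqrt\pi}+o(1)\Big)\sqrt\phi\Big],\qquad \frac{4c_\triangle}{\sqrt\pi}=1.408\ldots$$
\end{cor}

When $N\eps\to\infty$ and $\phi\to0$, the correction for random windows exceeds Zwanzig's by an unbounded factor, even if the windows do not overlap.

The paper is organized as follows. Section 2 reduces the problem to a jump process on $\Sigma$. Section 3 proves Proposition \ref{prop G} and applies it to one window. As in Kac's treatment of random obstacles \cite{Kac}, averaging over the centres leads to the area of a sausage. For the flat Cauchy process the expected area has a logarithmic second term (see \cite{Port}), which is the origin of \eqref{kappa}. The main difficulty is to bound the fluctuations of this area without losing a logarithm, and we do this in Section 4. Section 5 proves Theorem \ref{thm random}. Section 6 proves Theorem \ref{thm optimal}. There we pass from Gaussian to Coulomb energies by the heat kernel, an idea of Petrache and Serfaty \cite{PS}. That equality for all Gaussians forces hexagonal order was shown for periodic planar configurations in \cite{FP}. The appendices treat hard disks and the exterior problem.

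\section{Overview of the Boundary Process}

\subsection{Basic Definitions}
Throughout, $\delta$ is small and $a:=4\eps$. Constants depend only on $(M,g)$ and $p$ unless stated otherwise, and $\langle\cdot,\cdot\rangle$ is the pairing given by $dx$. Besides \eqref{Gexp} we use two standard facts.

First, $\Lambda$ is a non-negative self-adjoint classical pseudodifferential operator, its null space consists of the constants, and $\Lambda-\sqrt{-\Delta_\Sigma}$ has order zero \cite{LU}. Hence $G$ is the kernel of an operator of order $-1$, and $|\nabla G|\lesssim d^{-2}$.

Second, with $L:=p^{-1}\Lambda$, the operator $-L$ generates a conservative Feller process $(Y_t,\Pp_y)$ on $\Sigma$ which is reversible with respect to $P$; see \cite{SU,FOT}. To obtain it, normalize the boundary local time $l_t$ so that $f(X_t)-\int_0^t\Delta_gf\,ds+\int_0^t\partial_\nu f\,dl$ is a martingale, and run $X$ on the clock $\int p(X)\,dl$.

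Kernels act on functions, and are composed, by integration against $P$. With this convention $G_\lambda=(L+\lambda)^{-1}$ is the resolvent of $Y$, and $G1=0$. The kernel $G^\circ_\lambda:=G_\lambda-1/\lambda$ also annihilates constants.

\subsection{Reduction to the Boundary}
Let $\sigma_\Gamma:=\inf\{t\ge0:Y_t\in\Gamma\}$, $\sigma_x:=\sigma_{\Gamma_x}$ and $b:=\rho/p$. Define
$$w_\Gamma(y):=\E_y\int_0^{\sigma_\Gamma}b(Y_t)\,dt,\qquad \cR(\Gamma):=\langle\rho,w_\Gamma\rangle,\qquad w_\kappa:=(\Lambda+\kappa)^{-1}\rho .$$
The function $w_\Gamma$ is bounded, by Lemma \ref{one window} v) below.

\begin{lemma}\label{reduction}
i) The functions $u_\Gamma-u_\Sigma$ and $u_\kappa-u_\Sigma$ are the harmonic extensions of $|M|w_\Gamma$ and $|M|w_\kappa$, and $T(\Gamma)=T(\Sigma)+|M|\cR(\Gamma)$.

ii) Let $\mu_\Gamma$ be the law of $Y_{\sigma_\Gamma}$ when $Y_0$ has law $\rho$. Then $\cR(\Gamma)=\|\mu_\Gamma-\rho\|^2$. Moreover $\cR(\Gamma)\le\|\mu-\rho\|^2$ for every probability measure $\mu$ on $\Gamma$ with density in $L^{4/3}$.
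\end{lemma}

\begin{proof}
i) The martingale above with $f=u_\Sigma$ gives $u_\Gamma=u_\Sigma+|M|\,\E\int_0^{\tau_\Gamma}\rho\,dl$. The claim for $u_\Gamma$ follows by the time change and the Markov property at $\tau_\Sigma$. The claim for $u_\kappa$ follows from its boundary condition. By Green's formula, the average over $M$ of the harmonic extension of $w$ is $\langle\rho,w\rangle$.

ii) The function $w_\Gamma$ is a potential for the process killed on $\Gamma$. Hence it lies in $H^{1/2}(\Sigma)$, vanishes on $\Gamma$, and satisfies $\langle\Lambda w_\Gamma,f\rangle=\langle\rho,f\rangle$ for all $f\in H^{1/2}$ vanishing on $\Gamma$ \cite[Section 4.4]{FOT}. In particular $\cR(\Gamma)=\langle\Lambda w_\Gamma,w_\Gamma\rangle$. For smooth $f$, Dynkin's formula and the symmetry of the killed process give
$$\langle\rho-\mu_\Gamma,f\rangle=\E_\rho\int_0^{\sigma_\Gamma}Lf(Y_t)\,dt=\langle w_\Gamma,\Lambda f\rangle .$$
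So $\Lambda w_\Gamma=\rho-\mu_\Gamma$, which proves the identity. Finally $L^{4/3}\subset H^{-1/2}$, and $\cR(\Gamma)=\langle\rho-\mu,w_\Gamma\rangle\le\|\mu-\rho\|\,\cR(\Gamma)^{1/2}$.
\end{proof}

\subsection{Coordinate Calculations}
The equilibrium measure of the flat disk $\{|v|\le\eps\}$ for the kernel $(2\pi|v-v'|)^{-1}$ has density $(2\pi\eps)^{-1}(\eps^2-|v|^2)^{-1/2}$, and its potential on the disk is $1/(4\eps)$. Let $\mu_x$ be its image under $\exp_x$, and let $e_x:=d\mu_x/dP$. On $\Gamma_x$, normal coordinates distort distances and areas by factors $1+O(\eps^2)$. Therefore
\begin{equation}\label{ex}
\int_\Sigma e_x(y)P(dx)=1+O(\eps),\qquad\int\frac{\mu_x(dz)}{d(y,z)}\lesssim\frac1{\eps+d(x,y)} .
\end{equation}
For $y\in\Gamma_x$ we have $\int\log d(y,z)\,\mu_x(dz)=\log\eps+O(1)$. Together with \eqref{Gexp} this gives
\begin{equation}\label{self}
Ge_x(y)=\frac1{4\eps}+\frac{H(x)}{4\pi}\log\frac1\eps+O(1),\qquad y\in\Gamma_x .
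\end{equation}

\section{Proof of Proposition \ref{prop G}}

Put $m:=1+\lambda$. By the resolvent identity $G^\circ_\lambda=G-\lambda GG_\lambda^\circ$, we must show that
\begin{equation}\label{GG}
(GG^\circ_\lambda)(x,y)=\frac{p(x)}{2\pi}\log_+\frac1{m\,d(x,y)}+O(1).
\end{equation}
Polar coordinates at $x$ give, for $0<R\le1$,
\begin{equation}\label{conv}
\int_{d(x,z)\le R}\frac{P(dz)}{4\pi^2d(x,z)\,d(z,y)}=\frac{p(x)}{2\pi}\log_+\frac R{d(x,y)}+O(1).
\end{equation}

Let $\lambda\le1$. Iterating the resolvent identity yields
$$GG_\lambda^\circ=G^2-\lambda G^3+\lambda^2G^4-\lambda^3G^2G^\circ_\lambda G^2 .$$
By \eqref{Gexp} and \eqref{conv}, $G^2$ satisfies \eqref{GG}. Consequently $G^3$ and $G^4$ have bounded kernels. So does the last term, because $G^2(x,\cdot)$ is bounded in $L^2$ and $G_\lambda^\circ$ is uniformly bounded on $L^2$.

Let $\lambda\ge1$. Then $GG_\lambda^\circ=GG_\lambda$, $\ 0\le G_\lambda\le G_1\lesssim1/d$, and $G_\lambda1=1/\lambda$. In the integral $\int G(x,z)G_\lambda(z,y)P(dz)$, the region $d(x,z)>1/\lambda$ contributes $O(1)$, since $|G|\lesssim\lambda$ there. By \eqref{conv} the remaining region contributes $O(\log(2+1/(\lambda d)))$. It follows that both $G$ and $G_\lambda$ equal
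$$\frac1{2\pi d}+O\Big(\lambda\log\Big(2+\frac1{\lambda d}\Big)\Big).$$
Insert this into the integral over $d(x,z)\le1/\lambda$. After rescaling by $\lambda$, one sees that the error terms contribute $O(1)$. Now \eqref{conv} gives \eqref{GG}, and the proposition is proved. \qed

The proof also shows that $|G_\lambda^\circ|\lesssim1/d$ for all $\lambda>0$. We record the consequences for one window. Let $\zeta$ be an independent exponential time of rate $\lambda$, and put
$$h_x:=aG_\lambda^\circ e_x,\qquad v_x:=aG_\lambda e_x=\frac a\lambda+h_x,\qquad\psi_x:=a(e_x-1).$$
Then $h_x(y)=\E_y\int_0^\zeta\psi_x(Y_t)\,dt$ and $\int h_x\,dP=0$. The strong Markov property gives
\begin{equation}\label{markov}
v_x(y)=\E_y\big[e^{-\lambda\sigma_x}v_x(Y_{\sigma_x})\big].
\end{equation}

\begin{lemma}\label{one window}
Let $0<\lambda\le aN$ and $r=\eps+d(x,y)$.

i) $|h_x(y)|\lesssim\eps/r$.

ii) On $\Gamma_x$ one has $h_x=1+\frac\eps\pi\big(H(x)-2\lambda p(x)\big)\log\frac1{\eps m}+O(\eps m)=1+O(\sqrt\delta)$.

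iii) The oscillation of $h_x$ on $\Gamma_y$ is $\lesssim\eps^2/r^2+\delta\log(2+1/(mr))$.

iv) $\Pp_y(\sigma_x<\zeta)\le2v_x(y)\lesssim\eps/\lambda+\eps/r$, and $\int v_x(y)P(dx)\lesssim\eps/\lambda$.

v) $\Pp_y(\sigma_x>t)\lesssim e^{-c\eps t}$.
\end{lemma}

\begin{proof}
Note that $\eps m\le4\delta$. Part i) follows from \eqref{ex}. Part ii) follows from Proposition \ref{prop G}, \eqref{self} and $\log m\le m$. Part iii) follows from i) if $r\le10\eps$, and otherwise from Proposition \ref{prop G} and $|\nabla G|\lesssim d^{-2}$. Since $v_x\ge1/2$ on $\Gamma_x$, part iv) follows from \eqref{markov}, i) and \eqref{ex}. Finally,
$$h_x(y)=-a\,\E_y(\sigma_x\wedge\zeta)+\E_y[h_x(Y_{\sigma_x});\sigma_x<\zeta].$$
Using i) and letting $\lambda\to0$ we get $\sup_y\E_y\sigma_x\lesssim1/\eps$. The Markov property then gives v).
\end{proof}

\section{Estimating the Boundary Sausage}

The sausage $S_t:=\{x\in\Sigma:\sigma_x\le t\}$ is the set of centres whose window would have been hit by time $t$. Put $Z_t:=1-P(S_t)$. In terms of the rescaled time $\theta=aNt$, define
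$$U_\theta:=Z_t^N,\qquad V_\theta:=N(Z_t-e^{-at}).$$
All estimates in this section are uniform in the starting point $y$.

\begin{lemma}\label{variance}
For $\theta\ge1$ one has $\ \theta^{-1}\int_0^\theta\E_yV_s^2\,ds\lesssim\delta\,\theta^2(1+\theta/N)$.
\end{lemma}

\begin{proof}
Take $\lambda=aN/\theta$ and set
$$D_x:=1_{\sigma_x<\zeta}\Big(\int_{\sigma_x}^\zeta\psi_x(Y_t)\,dt-h_x(Y_{\sigma_x})\Big),\qquad D:=\int D_x\,P(dx).$$
Since $e_x(Y_t)=0$ for $t<\sigma_x$, \eqref{ex} and Lemma \ref{one window} ii) give
\begin{equation}\label{Dxi}
D=\xi_\zeta+O\big(\eps^2\zeta+\sqrt\delta\,(1-Z_\zeta)\big),\qquad\xi_t:=Z_t-1+a\int_0^tZ_s\,ds .
\end{equation}

We estimate $\E_yD^2$. Each $D_x$ has conditional mean zero at time $\sigma_x$. Conditioning at $\sigma=\max(\sigma_x,\sigma_{x'})$ therefore gives
$$\E_yD_xD_{x'}=\E_y[C_{xx'}(Y_\sigma);\sigma<\zeta],$$
where $C_{xx'}(z)$ is the covariance of $\int_0^\zeta\psi_x(Y_t)dt$ and $\int_0^\zeta\psi_{x'}(Y_t)dt$ under $\Pp_z$. By the Markov property,
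$$C_{xx'}=G_\lambda(\psi_xh_{x'}+\psi_{x'}h_x)-h_xh_{x'} .$$
We need this only for $z\in\Gamma_x\cup\Gamma_{x'}$, and by symmetry we may take $z\in\Gamma_x$. Substituting $G_\lambda=1/\lambda+G_\lambda^\circ$ we obtain
\begin{align*}
C_{xx'}(z)={}&\frac a\lambda\Big(\int h_{x'}\,d\mu_x+\int h_x\,d\mu_{x'}\Big)+aG_\lambda^\circ\big(e_x(h_{x'}-h_{x'}(z))\big)(z)\\
&+aG_\lambda^\circ(e_{x'}h_x)(z)-aG_\lambda^\circ(h_x+h_{x'})(z).
\end{align*}
The product $h_xh_{x'}$ has been absorbed into the second term, and this cancellation is what avoids the loss of a logarithm. Let $r=\eps+d(x,x')$. By Lemma \ref{one window} and \eqref{ex}, the first term is $O(\eps^2/(\lambda r))$. The second is bounded by a multiple of the oscillation of $h_{x'}$ on $\Gamma_x$. The third is $O(\eps^2/r^2)$, and the fourth is $O(\eps^2\log(1/\eps))=O(\delta)$. Hence
$$|C_{xx'}(z)|\lesssim c(r):=\frac{\eps^2}{\lambda r}+\frac{\eps^2}{r^2}+\delta\log\Big(2+\frac1{mr}\Big).$$
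Apply the Markov property at the earlier of the two hitting times and use Lemma \ref{one window} iv):
$$\E_yD^2\lesssim\frac\eps\lambda\,\sup_z\int v_{x'}(z)\,c\big(\eps+d(z,x')\big)P(dx').$$
Using $v_{x'}\lesssim\eps/\lambda+\eps/r$, the three terms of $c$ contribute to this integral at most multiples of
$$\frac{\eps^2}\lambda\Big(\frac\eps\lambda+\eps\log\frac1\eps\Big),\qquad\frac{\eps^3}\lambda\log\frac1\eps+\eps^2,\qquad\delta\Big(\frac\eps\lambda+\frac\eps m\Big).$$
For the last term we used instead $\int v_{x'}(z)P(dx')\lesssim\eps/\lambda$ on the region $r\ge1/m$. Since $\eps\le\delta$ and $\eps\lambda\le4\delta$, we conclude that
$$\E_yD^2\lesssim\delta(\eps/\lambda)^2(1+\eps/\lambda).$$
The same argument with $c=1$ gives $\E_y(1-Z_\zeta)^2\lesssim(\eps/\lambda)^2$. By \eqref{Dxi}, $\E_y\xi_\zeta^2$ obeys the same bound as $\E_yD^2$.

Solving the equation which defines $\xi$ gives
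$$Z_t-e^{-at}=\xi_t-a\int_0^te^{-a(t-s)}\xi_s\,ds .$$
The convolution on the right is a contraction on $L^2((0,\infty),e^{-\lambda t}dt)$. Thus $\E_y(Z_\zeta-e^{-a\zeta})^2\le4\E_y\xi_\zeta^2$. Restrict the expectation on the left to $\zeta\le1/\lambda$ and use $\eps/\lambda=\theta/(4N)$.
\end{proof}

\begin{lemma}\label{tail}
There is a constant $\theta_0$ such that $\Pp_y(U_\theta>\theta^{-15})\lesssim\delta\,\theta^{-15}$ for $\theta\ge\theta_0$. Consequently
\begin{equation}\label{Umoment}
\E_yU_\theta^{1/6}\lesssim(1+\theta)^{-5/2},\qquad\theta\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell=15\log\theta$. Suppose that $U_{4\ell}>e^{-\ell}$. Since $Z$ decreases, for $2\ell\le s\le4\ell$ we have
$$V_s\ge N(e^{-\ell/N}-e^{-2\ell/N})\ge\ell e^{-2\ell/N}.$$
Lemma \ref{variance} therefore gives $\Pp_y(U_{4\ell}>e^{-\ell})\le C\delta e^{5\ell/N}$.

If $e^{5\ell/N}\le\delta^{-1/4}$, this probability is at most $\delta^{1/2}$. The whole sausage contains the sausage of each time interval. The Markov property thus gives $\Pp_y(U_\theta>e^{-\ell})\le\delta^{\lfloor\theta/4\ell\rfloor/2}$, which is at most $\delta\theta^{-15}$ for $\theta\ge\theta_0$.

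Otherwise $\theta>\delta^{-N/300}\ge N^2$, provided $\delta_0$ is small. Markov's inequality and Lemma \ref{one window} v) then give
$$\Pp_y(U_\theta>\theta^{-15})\le\theta^{15}\,\E_yZ_{\theta/(aN)}\lesssim\theta^{15}e^{-c\sqrt\theta}\lesssim\theta^{-315}\le\delta\theta^{-15}.\qedhere$$
\end{proof}

\section{Asymptotic Expansion for Random Windows}

In this section $\lambda=aN$ and $\lambda'=a(N-1)$, so that $4\delta/\lambda=N^{-1}+\eps$.

\subsection{Reduction to One Window}
We have $\sigma_\Gamma>t$ exactly when no centre lies in $S_t$. Hence
\begin{equation}\label{annealed}
\bE w_\Gamma(y)=\E_y\int_0^\infty Z_t^N\,b(Y_t)\,dt+O(\delta/\lambda).
\end{equation}
For independent centres this holds with no error. For hard disks it follows from Lemma \ref{hard} i) and \eqref{Umoment}.

Put $z_t=e^{-at}$, $\theta=\lambda t$ and $Q_t:=Z_t^N-z_t^N-Nz_t^{N-1}(Z_t-z_t)$. Since $N-2\ge N/3$, Taylor's formula gives
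$$0\le Q_t\le V_\theta^2\max(U_\theta,e^{-\theta})^{1/3}.$$
Moreover $Q_t\le1$ when $U_\theta\ge e^{-\theta}$. Enlarge $\theta_0$ so that $e^{-\theta}\le\theta^{-15}$ for $\theta\ge\theta_0$. Lemma \ref{tail} then gives
$$\E_yQ_t\lesssim(1+\theta)^{-5}\,\E_yV_\theta^2+\delta(1+\theta)^{-15}.$$
By Lemma \ref{variance}, $\int_0^\theta\E_yV_s^2ds\lesssim\delta\theta^4$ for $\theta\ge1$. Summing over dyadic intervals we get $\int_0^\infty\E_yQ_t\,dt\lesssim\delta/\lambda$.

We may therefore replace $Z_t^N$ in \eqref{annealed} by $Ne^{-\lambda't}Z_t-(N-1)e^{-\lambda t}$. Let $f:=G_\lambda b$ and $f':=G_{\lambda'}b$, so that $N(f'-f)=\lambda G_{\lambda'}f$. Write $Z_t=1-\int1_{\sigma_x\le t}P(dx)$ and use the Markov property at $\sigma_x$. This yields
\begin{equation}\label{linear}
\bE w_\Gamma(y)=f(y)+\lambda G_{\lambda'}f(y)-N\int\E_y\big[e^{-\lambda'\sigma_x}f'(Y_{\sigma_x})\big]P(dx)+O(\delta/\lambda).
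\end{equation}

\subsection{Proof of Theorem \ref{thm random}}
The operator $\lambda G_\lambda$ is Markovian and commutes with the elliptic operator $L$. Hence $\lambda f$ and $\lambda'f'$ are bounded in $C^\infty$ and bounded below, uniformly in $N$ and $\eps$. Also, $\lambda G_\lambda F=F-G_\lambda LF$ and $|G_\lambda^\circ|\lesssim1/d$ imply, for smooth $F$,
\begin{equation}\label{compare}
\lambda G_\lambda F-\lambda'G_{\lambda'}F=aG_\lambda^\circ G_{\lambda'}^\circ LF=O(\eps\|LF\|_\infty).
\end{equation}

Put $\chi:=\pi^{-1}(\eps H-8N\eps^2p)\log(1/\delta)$. Then $\kappa=\lambda p(1-\chi)$, the function $\chi$ is bounded in $C^\infty$, and $\chi^2\lesssim\delta$. Apply Lemma \ref{one window} ii) with parameter $\lambda'$. Since $\eps(1+\lambda')\asymp\delta$, it gives $v_x=\lambda/\lambda'+\chi(x)+O(\delta)$ on $\Gamma_x$. By \eqref{markov},
$$N\,\E_ye^{-\lambda'\sigma_x}=\lambda'G_{\lambda'}e_x(y)\Big(1-\frac{\lambda'}\lambda\chi(x)+O(\delta)\Big).$$
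Furthermore $f'(Y_{\sigma_x})=(1+O(\eps))f'(x)$. We integrate in $x$ using \eqref{ex}, and \eqref{linear} becomes
$$\bE w_\Gamma=f+G_{\lambda'}(\lambda f-\lambda'f')+\frac{\lambda'}{\lambda}G_{\lambda'}(\chi\lambda'f')+O(\delta/\lambda).$$
Now apply \eqref{compare}, first with $F=b$ and then with $F=\chi\lambda f$. We obtain
$$\bE w_\Gamma=f+\lambda G_\lambda(\chi f)+O(\delta/\lambda).$$
On the other hand $w_\kappa=f+\lambda G_\lambda(\chi w_\kappa)$. Iterating this identity and using $\chi^2\lesssim\delta$ gives the same expansion for $w_\kappa$. Part i) follows from Lemma \ref{reduction} i) and the maximum principle.

For part ii), let $\Gamma'$ be the union of the first $N-1$ windows. By Lemma \ref{hard} iii) and symmetry,
$${\rm Var}\,\cR(\Gamma)\le2N\,\bE\big(\cR(\Gamma')-\cR(\Gamma)\big)^2 .$$
The difference $\cR(\Gamma')-\cR(\Gamma)$ is the expected integral of $b(Y_t)$ over those times at which $S_t$ contains $x_N$ and no other centre. Write its square using two independent paths with sausages $S$ and $S'$. Then use Lemma \ref{hard} ii), the inequality $1-P(S\cup S')\le(1-P(S))^{1/2}(1-P(S'))^{1/2}$, and $\rho\lesssim p$. This gives
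$$\bE\big(\cR(\Gamma')-\cR(\Gamma)\big)^2\lesssim\frac1{\lambda^2}\int_\Sigma\Big(\int_0^\infty\E_P\big[1_{\sigma_x\le\theta/\lambda}\,U_\theta^{1/6}\big]d\theta\Big)^2P(dx).$$
If $\sigma_x\le\theta/\lambda$, then $\Gamma_x$ is visited in one of the two halves of the time interval, and we bound $U_\theta$ using only the other half. By reversibility and the Markov property, the expectation is at most
$$2\,\Pp_P(\sigma_x\le\theta/\lambda)\,\sup_y\E_yU_{\theta/2}^{1/6}.$$
Lemma \ref{one window} iv) with parameter $\lambda/(1+\theta)$ gives $\Pp_P(\sigma_x\le\theta/\lambda)\lesssim\int v_x\,dP=(1+\theta)/N$. By \eqref{Umoment} the inner integral is therefore $O(1/N)$, and ${\rm Var}\,\cR(\Gamma)\lesssim N^{-1}\lambda^{-2}$. \qed

\section{Asymptotic Expansion for Optimal Windows}

Throughout this section $N\to\infty$ and $N\eps^2\to0$. By Lemma \ref{reduction} we may work with $\cR$, whose infimum we denote by $\cR_{\min}$.

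\subsection{Heat Kernel Estimates}
Let $\gamma_t(r):=(4\pi t)^{-1}e^{-r^2/4t}$. For $t\le1$ the heat kernel $K_t$ of $\Sigma$ satisfies
\begin{equation}\label{heat}
K_t=\gamma_t(d)+O(1),\qquad0\le K_t\lesssim\gamma_{2t}(d),\qquad|\nabla K_t|\lesssim t^{-1/2}\gamma_{2t}(d).
\end{equation}
For a probability measure $\mu$ of finite energy put $\cE(t):=\|e^{t\Delta_\Sigma/2}(\mu-\rho)\|_{L^2}^2$. This is a non-increasing function of $t$.

\begin{lemma}\label{sandwich}
There are functions $j_\pm\ge0$ on $(0,1]$, independent of $\mu$, with $j_\pm(t)=(\pi t)^{-1/2}+O(1)$ and
$$\int_0^1j_-\cE\,dt\le\|\mu-\rho\|^2\le\int_0^1j_+\cE\,dt .$$
\end{lemma}

\begin{proof}
Let $A=\sqrt{-\Delta_\Sigma}$. Since $\Lambda\le A+C$,
$$\|\mu-\rho\|^2=\sup_f\big(2\langle\mu-\rho,f\rangle-\langle\Lambda f,f\rangle\big)\ge\langle(A+C)^{-1}(\mu-\rho),\mu-\rho\rangle .$$
For $s\ge0$ one has $(s+C)^{-1}=\int_0^\infty j_-(t)e^{-ts^2}dt$, where
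$$j_-(t)=(\pi t)^{-1/2}-Ce^{C^2t}\,{\rm erfc}(C\sqrt t)>0 .$$
This gives the lower bound. Next, $G$ differs from the kernel of $(A+1)^{-1}$ by that of an operator of order $-2$. Its quadratic form is thus at most that of $(A+1)^{-1}+C(A+1)^{-2}$. For large $C'$ and all $s\ge0$,
$$(s+1)^{-1}+C(s+1)^{-2}\le\int_0^1\big((\pi t)^{-1/2}+C'\big)e^{-ts^2}dt .\qedhere$$
\end{proof}

Fix $0<\eta<1$ and put $c_\eta:=\int_\eta^\infty(\pi s)^{-1/2}\gamma_s(0)\,ds$. Since $\int_0^\infty(\pi t)^{-1/2}\gamma_t(d)\,dt=1/(2\pi d)$, \eqref{heat} gives, for $d\le2\eps$,
$$\int_0^{\eta/N}j_\pm K_t\,dt=\frac1{2\pi d}-(c_\eta+o(1))\sqrt N+O\Big(\log\frac1d\Big).$$
In this range $\log(1/d)\lesssim\eps\log(1/\eps)/d$. Hence, for either kernel, the energy of $\mu_x$ and the least energy of a probability measure on $\Gamma_x$ are both equal to
\begin{equation}\label{selfheat}
\frac1{4\eps}-(c_\eta+o(1))\sqrt N+O\Big(\log\frac1\eps\Big).
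\end{equation}

Given $\Gamma$, write $\mu=\mu_\Gamma=\sum_jq_j\mu^j$, where $q_j\ge0$ and $\mu^j$ is a probability measure on $\Gamma_{x_j}$. Since $K_t\ge0$,
$$\cE(t)\ge\sum_jq_j^2\iint K_t\,d\mu^jd\mu^j-2\max\rho .$$
Use this for $t\le\eta/N$, together with $\sum q_j^2=1/N+\sum(q_j-1/N)^2$. For large $N$ we obtain
\begin{align}\label{lower}
\cR(\Gamma)-\frac1{4N\eps}\ge{}&\frac1{5\eps}\sum_j\Big(q_j-\frac1N\Big)^2+\int_{\eta/N}^1j_-\cE\,dt\\
&-\frac{c_\eta+C\sqrt\eta+o(1)}{\sqrt N}-\frac{C\log(1/\eps)}N .\nonumber
\end{align}

\subsection{The Limiting Density}
We prove Theorem \ref{thm optimal} i). Sample the centres independently from a smooth probability density $\omega$, and test Lemma \ref{reduction} ii) with $N^{-1}\sum_j\mu_{x_j}$. The mean $\bar\mu$ of $\mu_{x_1}$ has density $\omega+O(\eps)$, and the expected energy is $\|\bar\mu-\rho\|^2+N^{-1}\bE\|\mu_{x_1}-\bar\mu\|^2$. By \eqref{self},
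\begin{equation}\label{trial}
\cR_{\min}\le\frac1{4N\eps}+\|\omega-\rho\|^2+\frac{\log(1/\eps)}{4\pi N}\int H\,d\omega+O_\omega\Big(\frac1N+\eps\Big).
\end{equation}
Let $\Gamma$ be as in the theorem. Comparing \eqref{lower} with \eqref{trial} for $\omega=\rho$ gives
\begin{equation}\label{equal}
N\sum_j(q_j-1/N)^2\lesssim\eps\sqrt N+\eps\log(1/\eps)\to0 .
\end{equation}
So along a subsequence $\mu$ and $N^{-1}\sum_j\delta_{x_j}$ have a common weak limit $\omega_*$.

The form $G[\cdot,\cdot]$ is positive semidefinite. Hence \eqref{self} gives
$$G[\mu^j,\mu^j]\ge2G[\mu_{x_j},\mu^j]-G[\mu_{x_j},\mu_{x_j}]=\frac1{4\eps}+\frac{H(x_j)}{4\pi}\log\frac1\eps+O(1).$$
For fixed $B>0$ the kernel $\min(G,B)$ is continuous, and
$$G[\mu,\mu]\ge\iint\min(G,B)\,d\mu\,d\mu+\sum_jq_j^2\big(G[\mu^j,\mu^j]-B\big).$$
Use $\sum q_j^2\ge1/N$ for the term $1/(4\eps)$, and \eqref{equal} for the other terms. Letting $N\to\infty$ and then $B\to\infty$ we find
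$$\liminf\big(\cR(\Gamma)-1/(4N\eps)\big)\ge I_\beta(\omega_*).$$
By \eqref{trial}, $I_\beta(\omega_*)\le I_\beta(\omega)$ for smooth $\omega$. Heat kernel regularization extends this to all $\omega$ of finite energy. Since $I_\beta$ is strictly convex, $\omega_*$ is its unique minimizer. \qed

\subsection{The Lattice Constant}
For $n,s>0$ let $\Theta_s(n):=\sum_{v\in\mathbb A}\gamma_s(|v|/\sqrt n)$. We use the following case of the main theorem of \cite{OAI}, also stated in \cite[Theorem 1.2]{FP}.

\begin{Th}[\cite{OAI}]\label{UO}
Let $\mathcal C\subset\R^2$ be a periodic configuration of density $n$, and let $s>0$. The average over $y\in\mathcal C$ of $\sum_{y'\in\mathcal C}\gamma_s(|y-y'|)$ is at least $\Theta_s(n)$.
\end{Th}

By continuity, repeated points are allowed. The substitution $u=1/(4\pi sn)$ and the Mellin representation of the Epstein zeta function give
\begin{align}\label{mellin}
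&\int_0^\infty\big(\Theta_s(n)-\gamma_s(0)-n\big)\frac{ds}{\sqrt{\pi s}}\\
&\qquad=\frac{\sqrt n}{2\pi}\int_0^\infty\Big(\sum_{v\in\mathbb A}e^{-\pi u|v|^2}-1-\frac1u\Big)\frac{du}{\sqrt u}=-c_\triangle\sqrt n .\nonumber
\end{align}
From now on $\log(1/\eps)=o(\sqrt N)$.

\begin{prop}\label{upper}
There are arrangements $\Gamma$ of disjoint windows with
$$\limsup\sqrt N\big(\cR(\Gamma)-1/(4N\eps)\big)\le-c_\triangle\int_\Sigma\rho^{3/2}dx .$$
\end{prop}

\begin{proof}
Fix a small $\alpha>0$ and a fine smooth triangulation of $\Sigma$. In normal coordinates $y$ at a point of a triangle, write $\rho\,dx=\tilde\rho(y)\,dy$. The map
$$y\mapsto\Big(\tilde\rho(0)^{-1/2}\int_0^{y_1}\tilde\rho(s,y_2)\,ds,\ \tilde\rho(0)^{1/2}y_2\Big)$$
sends $\rho\,dx$ to Lebesgue measure. If the triangulation is fine enough, it multiplies lengths by $(1+O(\alpha))\sqrt\rho$.

Pull back those points of $N^{-1/2}\mathbb A$ whose Voronoi hexagon lies in the image of the triangle. Doing this for each triangle gives centres which lie in disjoint cells of $\rho$-measure $1/N$ and diameter $O(N^{-1/2})$. The uncovered set has $\rho$-measure $m_0=O_\alpha(N^{-1/2})$. Add $Nm_0$ further centres so that all centres are $cN^{-1/2}$-separated. This is possible by an area count, with $c$ independent of $\alpha$. The windows are then disjoint. We apply Lemmas \ref{reduction} ii) and \ref{sandwich} to $\mu=N^{-1}\sum_j\mu_{x_j}$, and split the integral at $\eta/N$ and $R/N$, where $R>1$.

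For $t\le\eta/N$, separation and \eqref{heat} show that the terms of $\cE(t)$ other than self-interactions of windows sum to $O(1)$. By \eqref{selfheat} this range contributes at most
$$\frac1{4N\eps}+\frac{-c_\eta+C\sqrt\eta+o(1)}{\sqrt N}.$$

For $\eta\le s\le R$ the functions $\cE(s/N)$ are uniformly bounded. Within any fixed multiple of the distance $N^{-1/2}$, all but $o(N)$ centres see only a complete piece of one lattice. More distant pairs are controlled by separation and the Gaussian bound. Since $\mu\to\rho$ weakly,
$$\limsup\cE(s/N)\le\int_\Sigma\rho\,\big(\Theta_s((1+C\alpha)\rho)-\rho\big)dx .$$

For $t\ge R/N$, compare each $\mu_{x_j}/N$ with the restriction of $\rho$ to its cell. By the gradient bound in \eqref{heat}, these differences contribute $O((Nt)^{-1/2})$ in total to $e^{t\Delta_\Sigma/2}(\mu-\rho)$. The added centres and the uncovered set contribute a function of $L^1$ norm at most $2m_0$ and supremum $O(\min(1,m_0/t))$. Hence
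$$\cE(t)\lesssim\frac1{Nt}+m_0\min\Big(1,\frac{m_0}t\Big),\qquad\int_{R/N}^1j_+\cE\,dt\lesssim\frac1{\sqrt{NR}}+m_0^{3/2},$$
with constants independent of $\alpha$.

Let $N\to\infty$, then $\alpha\to0$, and finally $\eta\to0$ and $R\to\infty$. Formula \eqref{mellin} and a diagonal argument finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm optimal} ii) and iii)}
Let $\Gamma$ be as in the theorem and let $\mu=\mu_\Gamma$. By part i), $\mu\to\rho$ weakly. By \eqref{equal} there is a set $I$ of $N-o(N)$ indices on which $Nq_j\to1$ uniformly. Consider the measure
$$\Pi_N:=\frac1N\sum_{i,j\in I}\delta_{(x_i,\ \sqrt N d(x_i,x_j))}$$
on pairs $(x,r)\in\Sigma\times[0,\infty)$. Since $\eps\sqrt N\to0$, \eqref{heat} gives, for fixed $s$ and $R$,
\begin{equation}\label{pair}
\cE(s/N)\ge(1-o(1))\int_{r\le R}\gamma_s(r)\,d\Pi_N-\int_\Sigma\rho^2dx-o(1).
\end{equation}
By \eqref{lower} with $\eta=1/2$, \eqref{trial} and monotonicity, $\cE(1/N)$ is bounded. Hence so is $\Pi_N(r\le1)$.

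Partition $\Sigma$ into cells of diameter at most $cN^{-1/2}$ and area comparable to $1/N$, where $c$ is a small constant. Let $n_k$ count the indices of $I$ whose centre is in the $k$th cell. Then $\sum n_k^2\lesssim N$, and the Cauchy--Schwarz inequality gives $\Pi_N(r\le R)\lesssim R^2$ for $R\ge1$. So any subsequence has a further one along which $\Pi_N$ converges vaguely to some $\Pi$, and $\gamma_s\Pi_N\to\gamma_s\Pi$ weakly for every $s$.

Let $\Pi^s$ be the projection of $\gamma_s\Pi$ to $\Sigma$. We claim that
\begin{equation}\label{local}
\Pi^s\ge\rho\,\Theta_s(\rho)\,dx .
\end{equation}
Let $Q$ be a closed square of small side $\alpha$, centred at the origin of normal coordinates at $x\in\Sigma$. It contains $(\rho(Q)+o(1))N$ centres from $I$. Dilate them by $(1+\alpha)\sqrt N$, so that their Euclidean distances are at least $\sqrt Nd$, and repeat them with period $\alpha(1+\alpha)^2\sqrt N$. Different copies are separated by a multiple of $\sqrt N$, so their Gaussian interaction tends to zero. Theorem \ref{UO} gives
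$$\Pi^s(Q)\ge\rho(Q)\,\Theta_s\big(\rho(Q)\,\alpha^{-2}(1+\alpha)^{-4}\big).$$
Letting $\alpha\to0$ and differentiating the measure $\Pi^s$ proves \eqref{local}.

Put $\Xi(s):=\Pi^s(\Sigma)-\int\rho\,\Theta_s(\rho)\,dx\ge0$. In \eqref{lower} substitute $t=s/N$, and apply Fatou's lemma and \eqref{pair}. Then let $\eta\to0$ and use \eqref{mellin}. Along the subsequence we obtain
$$\liminf\sqrt N\Big(\cR(\Gamma)-\frac1{4N\eps}\Big)\ge-c_\triangle\int_\Sigma\rho^{3/2}dx+\int_0^\infty\Xi(s)\frac{ds}{\sqrt{\pi s}} .$$
Together with Proposition \ref{upper} this proves ii).

It also shows that \eqref{local} is an equality for almost every $s$. By uniqueness of Laplace transforms,
$$\Pi=\int_\Sigma\sum_{v\in\mathbb A}\delta_{(x,\ |v|/\sqrt{\rho(x)})}\,\rho(x)\,dx ,$$
and so the whole sequence $\Pi_N$ converges. Put $r_{ij}:=(\sqrt3N\rho(x_i)/2)^{1/2}d(x_i,x_j)$. In these units the lattice has six vectors of length $1$ and no other non-zero vector shorter than $\sqrt3$.

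Fix a small $\alpha>0$. Call an ordered pair $i\ne j$ in $I$ with $r_{ij}\le3/2$ \emph{regular} if $|r_{ij}-1|<\alpha$, and \emph{irregular} otherwise. The pairs $i=j$ account for the mass of $\Pi$ at $r=0$. Hence there are $o(N)$ irregular and $(6+o(1))N$ regular pairs.

Discard every index which occurs in an irregular pair, and let $n_k'$ count the discarded indices in the $k$th cell. Two indices in one cell form an irregular pair, so $\sum n_k'^2=o(N)$. The number of regular pairs lost is at most $C(\sum n_k'^2)^{1/2}(\sum n_k^2)^{1/2}=o(N)$.

Around a remaining centre $x_i$, the other remaining centres with $r_{ij}\le3/2$ lie in the annulus $|r_{ij}-1|<\alpha$. Their mutual distances are at least $1-\alpha-o(1)$ in the same units, so their angular gaps are at least $\pi/3-O(\alpha)$. There are therefore at most six of them, and if there are six they lie within $O(\alpha)$ of a regular hexagon. Their average number tends to six, so all but $o(N)$ remaining centres have exactly six. Finally, each of the $o(N)$ centres which were discarded or lie outside $I$ is near only a bounded number of remaining centres. Letting $\alpha\to0$ slowly proves iii). \qed

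\section{Appendix A - Hard Disks}

\begin{lemma}\label{hard}
Let $\delta$ be small, let $S,S'\subset\Sigma$ be Borel sets, and put $Z=1-P(S)$. The following hold in both random models.

i) For $N\ge2$, the probability that $S$ contains no centre is $Z^N+O(\delta Z^{N/2})$.

ii) For $N\ge3$, the probability that $x_N\in S\cap S'$ while no other centre lies in $S\cup S'$ is at most $CP(S\cap S')(1-P(S\cup S'))^{N/3}$.

iii) For bounded $F$ one has ${\rm Var}\,F\le2\sum_j\bE\,{\rm Var}(F\mid x_i,\ i\ne j)$.
\end{lemma}

\begin{proof}
For independent centres i) and ii) are immediate, and iii) is the Efron--Stein inequality. Consider hard disks. Any $N-1$ centres exclude a set of measure $O(\delta)$ for the remaining one.

i) We may assume $Z>0$. Take $N$ independent centres, $j$ of them with law $P(\cdot\mid S^c)$ and the rest with law $P$. Let $W_j$ be the probability that their windows are disjoint. The probability we want is $\Phi=Z^NW_N/W_0$.

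Let $Z\ge1/2$. Condition the $N-1$ centres common to $W_j$ and $W_{j+1}$ on having disjoint windows. Let $k(x)$ be the probability that $\Gamma_x$ meets one of these windows. Each conditioned centre has density at most $4$ with respect to $P$, so $k\lesssim N\eps^2\le\delta$. The total variation distance between $P(\cdot\mid S^c)$ and $P$ is $1-Z$. Hence
$$\frac{W_{j+1}}{W_j}=\frac{1-\int k\,dP(\cdot\mid S^c)}{1-\int k\,dP}=1+O(\delta(1-Z)).$$
Thus $\Phi=Z^Ne^{O(\delta N(1-Z))}$. The claim follows because $Z^{N/2}\le e^{-N(1-Z)/2}$.

Let $Z<1/2$. Inserting the centres one at a time gives $W_0\ge e^{-C\delta N}$, and a union bound gives $W_N\ge1-CN\delta/Z$. So $Z^N-CN\delta Z^{N-1}\le\Phi\le e^{C\delta N}Z^N$, which again implies the claim.

ii) The law of the $N$ centres is at most twice the product of $P$ with the hard disk law of $N-1$ centres. Apply i) with $N-1$ in place of $N$, and note that $(N-1)/2\ge N/3$.

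iii) Moving one centre changes the conditional law of another by $O(\eps^2)$ in total variation. The Dobrushin matrix therefore has spectral radius $r=O(\delta)\le1/2$. By \cite[Theorem 2.1]{Wu}, $r<1$ implies $(1-r){\rm Var}\,F\le\sum_j\bE\,{\rm Var}(F\mid x_i,\ i\ne j)$.
\end{proof}

\section{Appendix B - The Exterior Problem}

We prove Corollary \ref{cor cell}. Let $\Lambda_e$ be the Dirichlet-to-Neumann map for exterior harmonic functions vanishing at infinity, and let $J_0=J(\Sigma)$. Then $\Lambda_e1=J_0\rho$. Define
$$\Lambda f:=\Lambda_ef-J_0\langle\rho,f\rangle\rho .$$
By the Cauchy--Schwarz inequality for the positive form $\Lambda_e$, this operator is non-negative and its null space consists of the constants. The operator $-p^{-1}\Lambda$ generates the exterior boundary process, restarted from $\rho$ whenever the particle escapes to infinity. This process is Feller, conservative and reversible. On $\Sigma$, the operator $\Lambda$ differs by a smoothing operator from the Dirichlet-to-Neumann map of the region between $\Sigma$ and a large sphere. Hence \eqref{Gexp} and both facts of Section 2.1 hold. These are the only properties used in our estimates of $w_\Gamma$ and $\cR$.

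Let $f$ be the boundary value of the harmonic function which defines $J=J(\Gamma)$. Its flux density is $\Lambda_e(1-f)$, so
$$J=J_0(1-\langle\rho,f\rangle),\qquad\Lambda f=J\rho-\Lambda_e(1-f).$$
The flux density annihilates functions which vanish on $\Gamma$, and $f=0$ on $\Gamma$. Thus $f/J=w_\Gamma$, and
$$\cR(\Gamma)=\frac{\langle\rho,f\rangle}J=\frac1{J(\Gamma)}-\frac1{J_0}.$$
In the Robin case $\Lambda_e(1-f)=\kappa f$, and the same computation gives $\langle\rho,w_\kappa\rangle=1/J_\kappa-1/J_0$. The general statements of the corollary now follow from Sections 5 and 6.

On the unit sphere $J_0=4\pi$, $p=\rho=1/(4\pi)$, $H=-1$ and $4\pi/J_\kappa=1+1/\kappa$. Substituting $N\eps^2=4\phi$ gives the two displayed formulas. \qed

\end{document}
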